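\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cut}{\mathrm{cut}}

\title{Cut Sparsification of Submodular Hypergraphs\\ with Sublogarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A submodular hypergraph assigns to each hyperedge a nonnegative submodular splitting function, and the value of a cut is the sum of these functions. Kenneth and Krauthgamer showed that $O(\epsilon^{-2}n^3)$ reweighted hyperedges preserve all cuts within factor $1\pm\epsilon$, and conjectured that $O(\epsilon^{-2}n^2)$ suffice. The best bound so far is $O(\epsilon^{-2}n^2\log n)$, due to Bao, Cai, Chen, He and Zhang.

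We present two results: (i) $O(\epsilon^{-2}n^2\min\{\log k,\log\log n\}^2)$ hyperedges suffice, where $k\ge2$ bounds the size of a hyperedge; (ii) $\Omega(\epsilon^{-2}n^2)$ hyperedges are necessary for all $n^{-1/2}\le\epsilon\le 1/2$, already when $k=3$. Thus the conjecture is true and tight for hyperedges of bounded size, and in general it holds up to a factor $O((\log\log n)^2)$. The upper bound is existential. It comes from a short randomized sketch of a nonnegative combination of cuts, which we convert into a sparsifier using linear-programming duality.
\end{abstract}

\section{Introduction}

Cut sparsification replaces a graph by a few of its edges, suitably reweighted, so that no cut changes by more than a factor $1\pm\epsilon$. The first constructions used random sampling and kept $O(\epsilon^{-2}n\log n)$ edges~\cite{BK96}, and removing the logarithm required a different method~\cite{BSS14}. The same happened for hypergraphs, where the sampling bound of~\cite{CKN20} was only recently made linear~\cite{BBC26}. We study this problem for hyperedges with arbitrary submodular costs.

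A \emph{submodular hypergraph} $H=(V,E,\{g_e\}_{e\in E})$ has, for each hyperedge $e\subseteq V$, a submodular \emph{splitting function} $g_e:2^e\to\R_+$ with $g_e(\emptyset)=0$. Its cut function is $\cut_H(S)=\sum_{e\in E}g_e(S\cap e)$. Throughout, $n=|V|\ge2$, and $\log$ has base $2$.

\begin{definition}[Sparsifier]
A \emph{$(1+\epsilon)$-sparsifier} of $H$ is a vector $x\in\R_+^E$ such that
\[
\forall S\subseteq V,\qquad \sum_{e\in E}x_e\,g_e(S\cap e)\in(1\pm\epsilon)\cdot\cut_H(S).
\]
Its \emph{size} is the number of nonzero entries of $x$.
\end{definition}

Kenneth and Krauthgamer~\cite{KK24} proved that size $O(\epsilon^{-2}n^3)$ is always achievable. They conjectured a positive answer to the first part of the following question, and left the second part open.

\begin{question}\label{q:main}
Does every submodular hypergraph have a $(1+\epsilon)$-sparsifier of size $O(\epsilon^{-2}n^2)$? Would this size be optimal?
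\end{question}

\subsection{Sparsification: Upper Bound}

Our main result is proved in Sections~\ref{sec:reduction}--\ref{sec:general}.

\begin{theorem}\label{thm:main}
Let $H$ be a submodular hypergraph whose hyperedges have size at most $k$, and let
\[
\ell=1+\min\{\log k,\ \log\log n\}.
\]
For every $\epsilon\in(0,1)$, $H$ has a $(1+\epsilon)$-sparsifier of size $O(\epsilon^{-2}n^2\ell^2)$.
\end{theorem}

This proves the conjecture when $k=O(1)$. With no restriction on the hyperedges, it reduces the overhead relative to the conjecture from $\log n$ to $(\log\log n)^2$.

\paragraph{Related Work.}
Sparsifiers for sums of submodular functions were introduced in~\cite{RY22}. The closest work to ours is by Bao, Cai, Chen, He and Zhang~\cite{BCC26}, who obtain size $O(\epsilon^{-2}n^2\log n)$ in polynomial time by importance sampling and chaining. We use their directed block min-cut function, but neither their sampling weights nor their chaining argument.

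Better bounds are known for special families. Symmetric and monotone splitting functions admit size $\tilde O(\epsilon^{-2}n)$~\cite{JLLS23,KPS24}. Building on Reis and Rothvoss~\cite{RR26}, Basu et al.~\cite{BBC26} showed that every sum of seminorms on $\R^n$ can be sparsified to $O(\epsilon^{-2}n)$ terms. Together with the directed-to-undirected reduction of~\cite{KPS24}, this gives $O(\epsilon^{-2}n^2)$ for directed hypergraphs. The theorem of~\cite{BBC26} does not apply to general splitting functions, whose Lov\'asz extensions are not seminorms.

\paragraph{Techniques.}
As in~\cite{RR20,RR26}, we repeatedly discard a constant fraction of the hyperedges using a partial coloring. We find it by maximizing a random linear objective, as in~\cite{ES18}. If this fails, the dual solution consists of two nonnegative combinations of cuts that encode most of the random signs. We reach a contradiction by describing such combinations with too few bits. A communication argument was used to find partial colorings, in a different setting, in~\cite{HRS22}.

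The main task is thus to sketch a combination $\lambda$ of cuts, so that $\sum_S\lambda_Sf(S)$ can be estimated for any one submodular function $f$. The sketch is allowed to fail for a small fraction of the functions, so no union bound over cuts is needed. We sample cuts with Poisson arrival times, in the style of min-hash estimators~\cite{Coh97}. Writing down a sampled cut costs $\log n$ bits per relevant vertex, which is too much. Instead, we mostly record only that a pair $(u,v)$ was separated by \emph{some} cut at roughly a given time, and each record costs $O(\log\log n)$ bits. Submodularity shows that records with nearly equal times, if they matter for $f$, almost all come from one cut. Multilevel Monte Carlo estimation~\cite{Gil08} then yields the dependence $\epsilon^{-2}$.

\subsection{Sparsification: Lower Bound}

The previous lower bound was $\Omega(n^2/\epsilon)$, due to Oko, Sakaue and Tanigawa~\cite{OST23}. Our second result (proved in Section~\ref{sec:lower}) answers the second part of Question~\ref{q:main}.

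\begin{theorem}\label{thm:lower}
For every even $n\ge4$ there is a directed hypergraph on $n$ vertices, with hyperedges of size $3$, such that for every $\epsilon\in(0,1/2]$, all its $(1+\epsilon)$-sparsifiers have size $\Omega(n^2\min\{\epsilon^{-2},n\})$.
\end{theorem}

Hence for each fixed $k\ge3$ and $n^{-1/2}\le\epsilon\le1/2$, the optimal size is $\Theta(\epsilon^{-2}n^2)$.

\paragraph{Techniques.}
As in~\cite{OST23}, every hyperedge has two tail vertices and one head. We place a complete graph of tails at each head, and apply the standard argument, via Khintchine's inequality, that a sparse graph is far from the complete graph in cut norm.

\subsection{Concluding Remarks}

We do not settle the conjecture for hyperedges of unbounded size. One factor of $\log\log n$ in Theorem~\ref{thm:main} is the length of a record. The other is the number of time scales at which a pair of a given cut may be recorded. Both arise only in Lemma~\ref{lem:sketch}, so removing $\ell$ from that lemma would prove the conjecture in full. Also, unlike~\cite{BCC26}, we give no polynomial-time algorithm, as our linear program has two constraints for every cut.

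\section{Sparsifiers from Sketches}\label{sec:reduction}

This section proves Theorem~\ref{thm:main}, assuming a sketching lemma that is proved in Sections~\ref{sec:certificates}--\ref{sec:general}.

We begin with notation. A \emph{cut} is a set $\emptyset\ne S\subsetneq V$. A \emph{pair} is an ordered pair $p=(u,v)$ of distinct vertices, and $S$ \emph{separates} $p$ if $u\in S$ and $v\notin S$. A function $f:2^V\to\R_+$ is \emph{admissible} if it is submodular, satisfies $f(\emptyset)=f(V)=0$, and depends on at most $k$ vertices. We use the standard fact that every monotone submodular $\phi:2^U\to\R_+$ with $\phi(\emptyset)=0$ has a \emph{base}. This is a vector $x\in\R_+^U$ with $x(T)\le\phi(T)$ for all $T\subseteq U$ and $x(U)=\phi(U)$.

A \emph{mixture} $\lambda$ assigns a weight $\lambda_S\ge0$ to every cut. Write
\[
\lambda(f)=\sum_S\lambda_Sf(S),\qquad z_p(\lambda)=\sum_{S\text{ separates }p}\lambda_S .
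\]
Given positive \emph{pair weights} $w=(w_p)$, call $\lambda$ \emph{$w$-balanced} if $1\le w_pz_p(\lambda)\le2$ for all $p$.

Let $\Pi$ be the Poisson process of \emph{points} $(S,t)$ in which every cut $S$ arrives at rate $\lambda_S$ over the times $t>0$. Define
\[
Y_f(\Pi)=\min\Big\{1,\ \sup_{(S,t)\in\Pi}\frac{f(S)}{t}\Big\}.
\]
For $y\in(0,1)$, the number of points with $f(S)/t>y$ is Poisson with mean $\lambda(f)/y$. Hence
\begin{equation}\label{eq:psi}
\E\,Y_f(\Pi)=\Psi(\lambda(f)),\qquad\text{where }\Psi(a)=\int_0^1(1-e^{-a/y})\,dy .
\end{equation}
For $0<a\le1$ we have $\Psi'(a)\ge e^{-2}/2>1/15$.

Our main technical lemma is the following. All messages are self-delimiting bit strings.

\begin{lemma}[Sketch]\label{lem:sketch}
For all pair weights $w$ and $\eta\in(0,1]$, there are a randomized encoder and a decoder, sharing public coins, such that the following holds for every $w$-balanced mixture $\lambda$.
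\begin{enumerate}
\item The encoder, given $\Pi$, sends $O(\eta^{-3/2}n^2\ell^2)$ bits in expectation.
\item The decoder, given the message and any admissible $f$ with $\lambda(f)\le1$, outputs $\hat Y\in[0,1]$ with $\E(\hat Y-Y_f(\Pi))^2=O(\eta^2)$.
\end{enumerate}
Neither the encoder nor the decoder depends on $\lambda$.
\end{lemma}

In the next two lemmas, $f_1,\dots,f_m$ are admissible and $F=\sum_if_i$.

\begin{lemma}\label{lem:protocol}
Let $G\ge F$ be a strictly positive function on cuts, and let $\delta\in(0,1]$. There is a public-coin protocol in which Alice, given a mixture $\lambda$ with $\lambda(G)\le m$, sends $O(\delta^{-2}n^2\ell^2)$ bits in expectation, and Bob outputs $a\in\R^m$ with
\[
\E\,\big|\{i:\ |a_i-\lambda(f_i)|\ge\delta/2\}\big|\le m/100 .
\]
\end{lemma}

\begin{proof}
Let $\lambda^0$ maximize $\sum_p\log z_p(\cdot)$ over the compact convex set of mixtures with $G$-value at most $m$. Both parties know $\lambda^0$. Put $z^0_p=z_p(\lambda^0)>0$. First-order optimality gives $\sum_pz_p(\lambda)/z^0_p\le n^2$. Alice can therefore send all the integers $j_p=\lfloor\log(1+z_p(\lambda)/z^0_p)\rfloor$ in unary using $O(n^2)$ bits. The mixture $\lambda'=(\lambda+\lambda^0)/400$ is $w$-balanced for $w_p=400/(2^{j_p}z_p^0)$. Since $\lambda'(F)\le m/200$, all but at most $m/200$ indices satisfy $\lambda'(f_i)\le1$.

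Let $\gamma=c\delta$ for a small constant $c>0$, and let $r=\lceil\log(1/\gamma)\rceil$. For each $j=1,\dots,r$, Alice draws $s_j=\lceil\gamma^{-2}2^{-7j/4}\rceil$ independent Poisson processes for $\lambda'$. She encodes each of them by Lemma~\ref{lem:sketch} twice, with $\eta=2^{-j}$ and with $\eta=2^{-(j-1)}$, using fresh coins. The expected length is
\[
O(n^2\ell^2)\sum_{j=1}^rs_j2^{3j/2}=O(\gamma^{-2}n^2\ell^2).
\]

Fix $i$ with $\lambda'(f_i)\le1$. Let $\hat Y^{(j)}$ be the decoder's output for $f_i$ at accuracy $2^{-j}$, except that we set $\hat Y^{(0)}=0$. Bob averages $\hat Y^{(j)}-\hat Y^{(j-1)}$ over the $s_j$ processes of level $j$, and lets $Z$ be the sum of these $r$ averages. The expectations telescope, so by~\eqref{eq:psi}, $\E Z=\E\hat Y^{(r)}=\Psi(\lambda'(f_i))\pm O(\gamma)$. Moreover,
\[
\operatorname{Var}Z\le\sum_{j=1}^rO(4^{-j})/s_j=O(\gamma^2).
\]
Bob clips $Z$ to $[0,\Psi(1)]$ and outputs $a_i=400\,\Psi^{-1}(Z)-\lambda^0(f_i)$. Then $\E(a_i-\lambda(f_i))^2=O(\gamma^2)$. For small enough $c$, the error is at least $\delta/2$ with probability at most $1/200$.
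\end{proof}

\begin{lemma}[Partial Coloring]\label{lem:coloring}
There is a constant $C\ge10$ such that if $\delta=Cn\ell/\sqrt m$ is at most $1$, then some $y\in[-1,1]^m$ has at least $m/40$ coordinates equal to $-1$ and satisfies
\[
\forall S\subseteq V,\qquad\Big|\sum_iy_if_i(S)\Big|\le\delta F(S).
\]
\end{lemma}

\begin{proof}
By compactness, it suffices to prove this for cuts $S$ with $F$ replaced by $G=F+\gamma$, for each $\gamma>0$. Let $\mathcal K$ be the polytope of all $y\in[-1,1]^m$ with $|\sum_iy_if_i(S)|\le\delta G(S)$ for every cut $S$. Since $\mathcal K=-\mathcal K$, it is enough to find $y\in\mathcal K$ with at least $m/20$ coordinates in $\{\pm1\}$. Assume there is none.

For $\sigma\in\{\pm1\}^m$, let $y$ maximize $\langle\sigma,y\rangle$ over $\mathcal K$. The optimum is at most $m$. By duality and complementary slackness, there are mixtures $\mu^+,\mu^-$ such that $\delta(\mu^+(G)+\mu^-(G))\le m$, and $\mu^+(f_i)-\mu^-(f_i)=\sigma_i$ whenever $|y_i|<1$. Thus $\lambda^\pm=\delta\mu^\pm$ satisfy $\lambda^\pm(G)\le m$, and
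\[
\lambda^+(f_i)-\lambda^-(f_i)=\delta\sigma_i\qquad\text{for all but at most $m/20$ indices $i$.}
\]

Choose $\sigma$ uniformly, and run Lemma~\ref{lem:protocol} on $\lambda^+$ and on $\lambda^-$ to get $a^+$ and $a^-$. For large $C$, the expected total length is at most $m/50$. By Markov's inequality, with probability at least $3/5$ the total length is at most $m/10$, and at most $m/10$ indices have an error of $\delta/2$ or more in either run. In this event, the signs of $a^+-a^-$ differ from $\sigma$ in at most $0.15m$ coordinates.

Fix the coins so that this event still has probability at least $3/5$. A Hamming ball of radius $0.15m$ has at most $2^{0.61m}$ elements, so $\frac35\,2^m\le2^{m/10+1}\cdot2^{0.61m}$. This is false because $m\ge C^2\ge100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first make the functions admissible. For $f(S)=g_e(S\cap e)$, let $x$ be a base of the monotone submodular function $S\mapsto\min_{T\supseteq S}f(T)$. Then $0\le x(S)\le f(S)$ and $x(V)=f(V)$, and $x$ vanishes outside $e$. Add one new vertex $*$, common to all hyperedges, and define
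\[
f'(S)=f(S\cap V)-\mathbf 1_{\{*\in S\}}\,x(S\cap V).
\]
This function is nonnegative, submodular, zero at $\emptyset$ and at $V\cup\{*\}$, and equal to $f$ on subsets of $V$. So we may assume admissibility, at the cost of increasing $n$ and $k$ by one.

While the number $m$ of remaining functions exceeds $(160Cn\ell/\epsilon)^2$, apply Lemma~\ref{lem:coloring}, replace each $f_i$ by $(1+y_i)f_i$, and discard those with $y_i=-1$. Each step multiplies $m$ by at most $39/40$ and changes every cut by a factor in $1\pm\delta$. The values of $\delta$ grow geometrically and the last is at most $\epsilon/160$. Their sum is therefore at most $(\epsilon/160)/(1-\sqrt{39/40})\le\epsilon/2$. Overall, every cut changes by a factor in $[1-\epsilon/2,\,e^{\epsilon/2}]\subseteq[1-\epsilon,1+\epsilon]$.
\end{proof}

\section{Certificates for Rectangles}\label{sec:certificates}

This section develops the tools for Lemma~\ref{lem:sketch}. From now on, fix $w$, a $w$-balanced mixture $\lambda$, and an admissible $f$ with $\lambda(f)\le1$. We assume $\eta\le1/20$, since otherwise the decoder may output $0$. Let
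\[
K=6\eta^{-1}\ln(1/\eta).
\]

A \emph{rectangle} $X=(A,B)$ consists of disjoint sets $A,B\subseteq V$, called its \emph{rows} and \emph{columns}. Its pairs are those in $A\times B$. The \emph{degree} $\deg_X(x)$ of a row or column $x$ is the total $w$-weight of the pairs of $X$ that contain $x$. We identify a cut $S$ with the rectangle $(S,V\setminus S)$. Any set of its vertices \emph{spans} a sub-rectangle in the obvious way.

Following~\cite{BCC26}, define the \emph{value} of a rectangle by
\[
h(A,B)=\min\{f(T):\ A\subseteq T\subseteq V\setminus B\}.
\]
It is monotone in both arguments, vanishes if $A$ or $B$ is empty, and equals $f(S)$ on the cut $S$. Taking the union and intersection of two minimizers gives the linking inequality (compare~\cite{Sch79})
\[
h(A,B)+h(A',B')\ge h(A\cup A',B\cap B')+h(A\cap A',B\cup B').
\]
In particular, $h$ is submodular, and hence subadditive, in each argument. Moreover,
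\begin{equation}\label{eq:super}
h(A',B')+h(A,B)\ge h(A,B')+h(A',B)\qquad\text{for }A'\subseteq A,\ B'\subseteq B .
\end{equation}
Complementing all cuts exchanges rows and columns. Every statement about rows thus has a counterpart for columns.

For each rectangle $X=(A,B)$, fix a base $\alpha$ of $h(\cdot,B)$ on $A$ and a base $\beta$ of $h(A,\cdot)$ on $B$. By~\eqref{eq:super},
\begin{equation}\label{eq:loss}
h(A',B')\ge h(X)-\alpha(A\setminus A')-\beta(B\setminus B')\qquad\text{for }A'\subseteq A,\ B'\subseteq B.
\end{equation}
The next lemma spreads each $\alpha_u$ over the row $u$, in such a way that a cut must pay for every row in which it separates a pair.

\begin{lemma}[Row Certificate]\label{lem:certificate}
For every rectangle $X=(A,B)$ there is $\omega\in\R_+^{A\times B}$, with $\sum_v\omega_{uv}=\alpha_u$ for all $u\in A$, such that every cut $S$ satisfies
\begin{equation}\label{eq:pay}
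\sum_{u\in A\cap S}\ \max_{v\in B\setminus S}\omega_{uv}\le f(S),
\end{equation}
where an empty maximum is $0$. In particular, $\omega_{uv}\le h(\{u\},\{v\})$.
\end{lemma}

\begin{proof}
The last assertion follows by applying~\eqref{eq:pay} to a set attaining $h(\{u\},\{v\})$. The nonnegative $\omega$ satisfying~\eqref{eq:pay} thus form a compact, convex, down-closed set. By separation, it suffices to find, for each $y\in\R_+^A$, such an $\omega$ with $\sum_{u,v}y_u\omega_{uv}\ge\sum_uy_u\alpha_u$.

Order $A$ by nonincreasing $y_u$, denote its prefixes by $A^{<u}$ and $A^{\le u}$, and set
\[
\omega_{uv}=h(A^{\le u},\{v\})-h(A^{<u},\{v\}).
\]
The total weight in the rows of $A^{\le u}$ is $\sum_vh(A^{\le u},\{v\})\ge h(A^{\le u},B)\ge\alpha(A^{\le u})$. Summation by parts gives the required inequality.

To verify~\eqref{eq:pay}, let $A'=A\cap S$ and $B'=B\setminus S$. For $u\in A'$ and $v\in B'$, inequality~\eqref{eq:super} and then submodularity give
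\[
\omega_{uv}\le h(A^{\le u},B')-h(A^{<u},B')\le h(A'\cap A^{\le u},B')-h(A'\cap A^{<u},B').
\]
Summed over $u\in A'$, the right-hand side telescopes to $h(A',B')\le f(S)$.
\end{proof}

Fix one row certificate and one column certificate for every rectangle. They depend on $f$ but not on $\lambda$.

\begin{corollary}\label{cor:degree}
There are numbers $b_u\ge0$ with $\sum_{u\in A}b_u\le1$ and $\omega_{uv}\le b_uw_{uv}$ for all $(u,v)\in A\times B$. Consequently, $h(X)$ is at most the maximum row degree of $X$, and also at most its maximum column degree.
\end{corollary}

\begin{proof}
Assume $B\neq\emptyset$. Let $b_u=\max_v\omega_{uv}/w_{uv}$, attained at a pair $p_u$. Balance and~\eqref{eq:pay} give
\[
\sum_ub_u\le\sum_u\omega_{p_u}z_{p_u}(\lambda)=\sum_S\lambda_S\sum_{u:\ S\text{ separates }p_u}\omega_{p_u}\le\lambda(f)\le1 .
\]
Finally, $h(X)=\sum_{u,v}\omega_{uv}\le\sum_ub_u\deg_X(u)$.
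\end{proof}

Both of our sketches \emph{report} a random set of pairs for each point. Let $\Gamma$ be a set of pairs of a rectangle $X$. We say that $\Gamma$ is \emph{well sampled at time $t$} if its pairs are reported independently and the following holds in each row and each column of $X$. Apart from pairs of total $w$-weight at most $\eta t$, every $p\in\Gamma$ is reported with probability at least $\min\{1,Kw_p/(2t)\}$.

\begin{lemma}\label{lem:hit}
Suppose $\Gamma$ is well sampled at time $t$, and let $s\ge\max\{t,h(X)\}$. Call a row \emph{missed} if it contains no reported pair of $\Gamma$. With probability at least $1-\eta^2$, the pairs of $\Gamma$ in missed rows have total $\omega$-weight at most $3\eta s$.
\end{lemma}

\begin{proof}
The rows in which $\Gamma$ has $w$-weight at most $2\eta t$ contribute at most $2\eta t$, by Corollary~\ref{cor:degree}. Every other row is missed with probability at most $e^{-K\eta/2}=\eta^3$. By Markov's inequality, these rows contribute more than $\eta h(X)$ with probability at most $\eta^2$.
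\end{proof}

Each sketch has a parameter $Q$. A pair $(u,v)$ is \emph{strong at time $t$} if $h(\{u\},\{v\})\ge2t/Q$. A point $(S,t)$ is \emph{notable} if $f(S)\ge t/Q$.

\begin{corollary}\label{cor:small}
Suppose $X$ has at most $\eta Q/2$ pairs, and its strong pairs are well sampled at time $t$. Let $s\ge\max\{t,h(X)\}$. With probability at least $1-2\eta^2$, the endpoints of the strong reported pairs of $X$ span a rectangle of value at least $h(X)-8\eta s$.
\end{corollary}

\begin{proof}
A pair that is not strong has $\omega$-weight less than $2t/Q$, so all such pairs together have $\omega$-weight at most $\eta t$. By Lemma~\ref{lem:hit}, with probability at least $1-\eta^2$ the rows with no strong reported pair have total $\alpha$-weight at most $4\eta s$. The same holds for columns, and~\eqref{eq:loss} completes the proof.
\end{proof}

Both sketches are decoded in the same way. An \emph{outcome} is a set of points together with the encoder's private choices for them. A \emph{top point} of an outcome is one that maximizes $f(S)/t$. The actual outcome almost surely has one, because there are finitely many cuts.

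For a point $(S,t)$, write $s=\max\{t,f(S)\}$. We say that this point is \emph{matched} in an outcome $\Pi'$ if either $f(S)\le14\eta s$, or $\Pi'$ has a point $(S',t')$ with
\[
t'\le(1+\eta)t\qquad\text{and}\qquad f(S')\ge f(S)-14\eta s .
\]
In both cases, $Y_f(\Pi')\ge\min\{1,f(S)/t\}-15\eta$.

\begin{observation}\label{obs:decode}
To prove part 2 of Lemma~\ref{lem:sketch}, it suffices to define \emph{good} outcomes, without reference to $\lambda$, such that
\begin{enumerate}
\item[(a)] the actual outcome is good with probability $1-O(\eta^2)$; and
\item[(b)] if two good outcomes give the same message under the same public coins, then each has a top point that is matched in the other.
\end{enumerate}
\end{observation}

\begin{proof}
The decoder outputs $Y_f(\Pi')$ for some good outcome $\Pi'$ consistent with the message, or $0$ if there is none. The error is at most $15\eta$ when the actual outcome is good, and at most $1$ otherwise.
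\end{proof}

For (a) we use the Mecke equation~\cite[Theorem 4.1]{LP17}. It states that for nonnegative measurable $\phi$,
\[
\E\sum_{\pi\in\Pi}\phi(\pi,\Pi\setminus\{\pi\})=\sum_S\lambda_S\int_0^\infty\E\,\phi((S,t),\Pi)\,dt .
\]
For example, the expected number of notable points is $Q\lambda(f)\le Q$.

\section{Sketches for Small Hyperedges}\label{sec:small}

This section proves Lemma~\ref{lem:sketch} with $1+\log k$ in place of $\ell$. Set
\[
D=\lceil100k/\eta\rceil,\qquad Q=D^3,\qquad P=D^9 .
\]

\paragraph{The message.}
Every point $(S,t)$ reports each pair $p$ that is separated by $S$ and has $t\le Dw_p$, independently with probability $\min\{1,Kw_p/t\}$. For each pair $p$, the message lists the ratios $t/w_p$ of the points that report $p$, truncated to $\lceil\log P\rceil+1$ significant binary digits. It does not say which reports come from the same point.

A report costs $O(\log D+\log_+(w_p/t))$ bits, where $\log_+=\max\{0,\log\}$. Since $w_pz_p(\lambda)\le2$, the expected length is
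\[
O(n^2)+\sum_pz_p(\lambda)\int_0^{Dw_p}\min\Big\{1,\frac{Kw_p}t\Big\}\,O\Big(\log D+\log_+\frac{w_p}t\Big)dt=O(n^2K\log^2D).
\]
This is $O(\eta^{-3/2}n^2(1+\log k)^2)$, as required.

\paragraph{Decoding.}
Call an outcome good if the following two conditions hold.
\begin{itemize}
\item No two distinct notable points $(S,t),(S',t')$ have $|t-t'|\le5t/P$.
\item For some top point $(S,t)$, the endpoints of its strong reported pairs span a rectangle of value at least $f(S)-8\eta s$.
\end{itemize}

We verify condition (a) of Observation~\ref{obs:decode}. Notable points arrive at time $t'$ at rate at most $Q/t'$, by Markov's inequality. By the Mecke equation, the first condition fails with probability at most $Q\cdot(10t/P)\cdot(2Q/t)=20/D^3\le\eta^2$.

For the second condition, condition on $\Pi$ and take a top point $(S,t)$. Let $X$ be the restriction of $S$ to the at most $k$ vertices on which $f$ depends. Then $h(X)=f(S)$, and $X$ has at most $k^2\le\eta Q/2$ pairs. In each row or column, the pairs with $w_p<t/D$ have total weight at most $kt/D\le\eta t$. So the pairs of $X$ are well sampled, and Corollary~\ref{cor:small} applies.

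To verify (b), let $\Pi,\Pi'$ be good outcomes with the same message, and let $(S,t)\in\Pi$ satisfy the second condition. If it has no strong reported pair, then $f(S)\le8\eta s$ and it is matched. Otherwise, each strong reported pair $p$ is also reported by a point $(S_p,t_p)\in\Pi'$ with $|t_p-t|\le t/P$. This point is notable, because $f(S_p)\ge2t/Q$. By the first condition, all these points are a single point $(S',t')$. The cut $S'$ separates all the strong reported pairs, so $f(S')\ge f(S)-8\eta s$, and $(S,t)$ is matched. \qed

\section{Sketches for General Hyperedges}\label{sec:general}

This section proves Lemma~\ref{lem:sketch} with $1+\log\log n$ in place of $\ell$, and no restriction on $k$. Together with Section~\ref{sec:small}, this proves the lemma. Set $L=\log(n/\eta)$ and
\[
D=\lceil100L/\eta\rceil,\qquad Q=D^{43},\qquad J=D^{46},\qquad P=D^{91},\qquad N=nD^{92}.
\]
The exponents are not optimized, since only $\log D$ enters the final bound.

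\subsection{The Message}

For a point $(S,t)$, call a vertex $x$ \emph{low} if $\deg_S(x)<\eta t$, \emph{high} if $\deg_S(x)\ge Dt$, and \emph{middle} otherwise. The message has two parts.

\paragraph{Lists.}
The \emph{list} of a point contains all its high vertices, and each of its middle vertices independently with probability $1/D$. These are the encoder's private choices. The \emph{name} of a point is its time $t$, truncated to $\lceil\log N\rceil+1$ significant binary digits. If $t'$ has the same name as $t$, then $|t-t'|\le t/N$. For every point with a nonempty list, the message contains its name and its list, including the side of the cut on which each listed vertex lies.

\paragraph{Records.}
A pair $p$ separated by $S$ is \emph{active} for $(S,t)$ if it has no low endpoint, its endpoints are not both high, and $w_p\ge\eta t/n$. An active pair has a middle endpoint, so it satisfies
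\begin{equation}\label{eq:active}
t/N\le w_p/P\le Dt/P .
\end{equation}
For $1\le j\le\lceil nP/\eta\rceil$, the $j$-th \emph{slot} of $p$ is the time interval $((j-1)w_p/P,\ jw_p/P]$. The public coins \emph{watch} this slot with probability $\min\{1,KP/j\}$, independently for all $p$ and $j$. The point $(S,t)$ \emph{reports} $p$ if $p$ is active for it and the slot of $p$ containing $t$ is watched. That slot is then a \emph{record}. The message contains the set of all records.

For an active pair, the slot containing $t$ has index between $tP/w_p$ and $2tP/w_p$. Hence the pair is reported with probability between $\min\{1,Kw_p/(2t)\}$ and $Kw_p/t$.

\begin{claim}\label{clm:length}
The expected length of the message is $O(n^2K\log^2D)=O(\eta^{-3/2}n^2(1+\log\log n)^2)$.
\end{claim}

\begin{proof}
Consider a listed vertex of degree $\Delta$. Its heaviest pair $p$ in the cut has $\eta t/n\le\Delta/n\le w_p\le\Delta$. We can write the name of the point by giving $p$, the exponent of $t$ relative to that of $w_p$, and $O(\log N)=O(L)$ digits. So the lists cost $O(L+\log_+(\Delta/t))$ bits per listed vertex.

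The vertex is listed surely for $t\le\Delta/D$, with probability $1/D$ for $\Delta/D<t\le\Delta/\eta$, and never afterwards. Integrating its cost over $t$ gives $O(L\Delta/(\eta D))=O(\Delta)$. Since
\[
\sum_S\lambda_S\sum_{x\in V}\deg_S(x)=2\sum_pw_pz_p(\lambda)\le4n^2,
\]
the lists cost $O(n^2)$ bits in expectation.

Next, let $p$ be separated by $S$, and let $\Delta$ be the smaller of the degrees of its endpoints. Then $p$ is active only for $\Delta/D<t\le\Delta/\eta$. The expected number of records is therefore at most
\[
\sum_pz_p(\lambda)\,Kw_p\ln(D/\eta)=O(n^2K\log D).
\]
The expected number of watched slots is at most $n^2KP(1+\ln\lceil nP/\eta\rceil)\le n^2M$, for some $M=D^{O(1)}$. Order the watched slots, which both parties know, and send the gaps between consecutive records. A gap $g\ge1$ costs $O(1+\log g)=O(\log M+g/M)$ bits, and the gaps sum to at most the number of watched slots. The expected cost is $O(n^2K\log D\log M+n^2)$.
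\end{proof}

\subsection{Good Outcomes}

A point $(S,t)$ is \emph{isolated} in an outcome if
\begin{equation}\label{eq:isolated}
\sum_{(S',t')}\frac{f(S')}{\max\{|t'-t|,\ t/N\}}\le J,
\end{equation}
where the sum is over all other points with $|t'-t|\le t$.

Let $X_0=(A,B)$ be the sub-rectangle of $S$ spanned by the vertices that are not low. By subadditivity and Corollary~\ref{cor:degree},
\begin{equation}\label{eq:core}
h(X_0)\ge f(S)-2\eta t .
\end{equation}
Let $\alpha$ and $\omega$ be the base and the row certificate of $X_0$. A middle row $u$ is \emph{flagged} if the point reports a pair $(u,v)$ with
\begin{equation}\label{eq:flag}
\omega_{uv}\ge\frac{\eta\,\alpha_uw_{uv}}{Dt}.
\end{equation}
Flagged columns are defined symmetrically.

\begin{definition}
A point $(S,t)$ is \emph{certified} if at least one of the following holds.
\begin{enumerate}
\item[(I)] Its list spans a rectangle of value at least $2t/Q$. In addition, its unflagged middle rows have total $\alpha$-weight at most $4\eta s$, and its unflagged middle columns have total $\beta$-weight at most $4\eta s$.
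\item[(II)] The endpoints of its strong reported pairs span a rectangle of value at least $f(S)-14\eta s$.
\end{enumerate}
An outcome is \emph{good} if all its notable points are isolated and some top point is certified.
\end{definition}

The next two lemmas are conditions (b) and (a) of Observation~\ref{obs:decode}. With Claim~\ref{clm:length}, they complete the proof of Lemma~\ref{lem:sketch}.

\begin{lemma}\label{lem:sound}
If good outcomes $\Pi$ and $\Pi'$ give the same message, then every certified point of $\Pi$ is matched in $\Pi'$.
\end{lemma}

\begin{lemma}\label{lem:complete}
The actual outcome is good with probability at least $1-4\eta^2$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:sound}}

Let $(S,t)\in\Pi$ be certified. Every pair $p$ that it reports produces a record. So $\Pi'$ has a point $(S_p,t_p)$ such that $S_p$ separates $p$ and $|t_p-t|\le w_p/P$.

Suppose first that (II) holds. If there is no strong reported pair, then $f(S)\le14\eta s$ and we are done. Otherwise, for each strong reported pair $p$, the point $(S_p,t_p)$ is notable, because $f(S_p)\ge2t/Q$ and $|t_p-t|\le Dt/P$ by~\eqref{eq:active}. If two of these points were distinct, then one would contribute at least
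\[
\frac{2t/Q}{2Dt/P}=D^{47}>J
\]
to the sum~\eqref{eq:isolated} of the other. So they are all one point $(S',t')$. Its cut separates every strong reported pair, hence $f(S')\ge f(S)-14\eta s$, and $(S,t)$ is matched.

Now suppose that (I) holds. The list is nonempty, so $\Pi'$ has a point $(S',t')$ with the same name and list. Then $|t'-t|\le t/N$ and $f(S')\ge2t/Q$. Thus $(S',t')$ is notable, and hence isolated. Every high row is listed, so it lies in $S'$.

It remains to bound the weight of the set $A^*$ of flagged rows outside $S'$. For $u\in A^*$, choose a reported pair $p=p_u$ in row $u$ that satisfies~\eqref{eq:flag}. The point $(S_p,t_p)$ differs from $(S',t')$, since $u\in S_p$. By~\eqref{eq:active},
\[
\max\{|t_p-t'|,\ t'/N\}\le2w_p/P\le t'.
\]
Combining this with~\eqref{eq:flag} gives
\[
\alpha_u\le\frac{Dt}{\eta}\cdot\frac{\omega_p}{w_p}\le\frac{2Dt}{\eta P}\cdot\frac{\omega_p}{\max\{|t_p-t'|,\ t'/N\}} .
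\]
Sum over $u\in A^*$, and group the rows by the point $(S_{p_u},t_{p_u})$. By~\eqref{eq:pay}, the weights $\omega_{p_u}$ in one group add up to at most the $f$-value of that point's cut. Isolation of $(S',t')$ now yields
\[
\alpha(A^*)\le\frac{2DtJ}{\eta P}\le\eta t .
\]
Adding the unflagged middle rows, we get $\alpha(A\setminus S')\le5\eta s$. Symmetrically, $\beta(B\cap S')\le5\eta s$. By~\eqref{eq:loss} and~\eqref{eq:core},
\[
f(S')\ge h(A\cap S',B\setminus S')\ge f(S)-12\eta s,
\]
so $(S,t)$ is matched. \qed

\subsection{Proof of Lemma~\ref{lem:complete}}

For a fixed point $(S,t)$, the sum in~\eqref{eq:isolated} over $\Pi$ has expectation $2\lambda(f)(1+\ln N)\le188D$. By the Mecke equation and Markov's inequality, some notable point fails to be isolated with probability at most $188DQ/J=188/D^2\le\eta^2$.

Now condition on $\Pi$ and fix a top point $(S,t)$. We show that it is certified with probability at least $1-3\eta^2$ over the lists and the watched slots. Note that any set of pairs of $X_0$, none of which has two high endpoints, is well sampled at time $t$. Indeed, its inactive pairs have $w_p<\eta t/n$, so they weigh at most $\eta t$ in each row and column.

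Let $\Gamma$ consist of the pairs of $X_0$ that lie in middle rows and satisfy~\eqref{eq:flag}. A middle row $u$ has degree less than $Dt$, so its pairs outside $\Gamma$ have $\omega$-weight at most $\eta\alpha_u$. By Lemma~\ref{lem:hit}, the unflagged middle rows have $\alpha$-weight at most $4\eta s$ with probability at least $1-\eta^2$. The same holds for columns. To obtain (I), it is therefore enough that the list spans a rectangle of value at least $2t/Q$ with probability at least $1-\eta^2$. We prove this in the first three cases below, and obtain (II) in the fourth.

Call a middle row $u$ \emph{heavy} if $h(\{u\},B)\ge t/D^5$, and a middle column $v$ \emph{heavy} if $h(A,\{v\})\ge t/D^5$. Let $X_1=(A_1,B_1)$ be $X_0$ with the heavy vertices removed.

\paragraph{Case 1: some strong pair of $X_0$ has two high endpoints.}
Both endpoints are listed, so the list spans a rectangle of value at least $2t/Q$.

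\paragraph{Case 2: there are at least $D^9$ heavy rows, or at least $D^9$ heavy columns.}
By symmetry, assume they are rows. Fix a heavy row $u$, and let $B'$ be the set of columns $v\in B$ with $w_{uv}<t/(2D^5)$. Corollary~\ref{cor:degree} gives $h(\{u\},B')\le t/(2D^5)$. Since $u$ is middle, $|B\setminus B'|\le2D^6$. By subadditivity, we can choose $v\in B\setminus B'$ with $h(\{u\},\{v\})\ge t/(4D^{11})$, and this pair is strong.

Each middle column is chosen by at most $2D^6$ rows. So there are at least $D^3/2$ strong pairs, no two of which share a middle endpoint. Each has both endpoints listed with probability at least $D^{-2}$, independently of the others. The probability that none does is at most $e^{-D/2}\le\eta^2$.

\paragraph{Case 3: $h(X_1)\ge\eta t$.}
Take a base of $h(\cdot,B_1)$ on $A_1$, and consider its total weight on the set $A_2$ of listed rows of $A_1$. This is a sum of independent terms with mean $\mu\ge\eta t/D$. Every term that is not deterministic comes from a middle row that is not heavy, and is at most $t/D^5$. The variance is thus at most $\mu t/D^5$. By Chebyshev's inequality, $h(A_2,B_1)\ge\eta t/(2D)$ except with probability $4/(\eta D^4)$.

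Condition on such an $A_2$, and repeat the argument with a base of $h(A_2,\cdot)$ on $B_1$. Except with probability $8/(\eta D^3)$, the list spans a rectangle of value at least $\eta t/(4D^2)\ge2t/Q$. The two failure probabilities add up to at most $\eta^2$.

\paragraph{Case 4: none of the above.}
Let $X=(A',B')$ be spanned by the heavy vertices, together with all vertices of $X_0$ that are joined to a heavy vertex by a pair of $X_0$ of weight at least $t/D^{10}$. Heavy vertices are middle, so $X$ has at most $2D^9(1+D^{11})\le D^{21}$ vertices, and at most $D^{42}\le\eta Q/2$ pairs. Since $A\setminus A'\subseteq A_1$, subadditivity and Corollary~\ref{cor:degree} give
\[
h(A\setminus A',B)\le h(X_1)+\sum_{\text{heavy }v\in B}h(A\setminus A',\{v\})\le\eta t+D^9\cdot\frac t{D^{10}}\le2\eta t .
\]
Symmetrically, $h(A,B\setminus B')\le2\eta t$. With~\eqref{eq:core}, this gives $h(X)\ge f(S)-6\eta t$.

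As Case 1 fails, no strong pair of $X$ has two high endpoints, so the strong pairs of $X$ are well sampled. By Corollary~\ref{cor:small}, (II) holds with probability at least $1-2\eta^2$. \qed

\section{Sparsifier-Size Lower Bound}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. Split $V$ into sets $U$ and $W$, each of size $q=n/2$. For every $\{a,b\}\subseteq U$ with $a\neq b$ and every $v\in W$, add a directed hyperedge with tail $\{a,b\}$ and head $v$. Its splitting function is $1$ if $S\cap\{a,b\}\ne\emptyset$ and $v\notin S$, and $0$ otherwise.

Fix a $(1+\epsilon)$-sparsifier and a head $v$. Let $x_{ab}=x_{ba}$ be the weight of the hyperedge with tail $\{a,b\}$ and head $v$. Let $\Delta$ be the average degree of the graph on $U$ formed by the nonzero $x_{ab}$. It suffices to show that $\Delta=\Omega(\min\{\epsilon^{-2},q\})$, since each of the $q$ heads then has $\Omega(q\min\{\epsilon^{-2},q\})$ hyperedges.

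Set $M_{ab}=x_{ab}-1$ for $a\ne b$, and $M_{aa}=0$. For $T\subseteq U$, the cut $T\cup(W\setminus\{v\})$ counts exactly the hyperedges with head $v$ whose tail meets $T$. So the sum of $M_{ab}$ over the tails that meet $T$ is at most $\epsilon\binom q2$ in absolute value. Comparing $U$ with $U\setminus T$ shows that the sum over the tails inside $T$ is at most $\epsilon q^2$ in absolute value. Applying this to $T_1$, $T_2$ and $T_1\cup T_2$, we get
\begin{equation}\label{eq:cutnorm}
\Big|\sum_{a\in T_1,\,b\in T_2}M_{ab}\Big|\le3\epsilon q^2\qquad\text{for all disjoint }T_1,T_2\subseteq U .
\end{equation}

For each $b\in U$, let $\xi_b$ be the average of two uniform signs, all independent. Split $\{b:\xi_b\ne0\}$ by the sign of $\xi_b$, and split $\{a:\xi_a=0\}$ by the sign of $\sum_bM_{ab}\xi_b$. Four applications of~\eqref{eq:cutnorm} give
\[
\sum_{a:\ \xi_a=0}\Big|\sum_bM_{ab}\xi_b\Big|\le12\epsilon q^2 .
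\]
The event $\xi_a=0$ has probability $1/2$ and is independent of the inner sum. Khintchine's inequality~\cite{Sza76} states that $\E|\sum_ic_i\sigma_i|\ge\|c\|_2/\sqrt2$ for independent uniform signs $\sigma_i$. It gives $\E|\sum_bM_{ab}\xi_b|\ge\|M_a\|_2/2$, where $M_a$ is row $a$ of $M$. Taking expectations, we obtain $\sum_a\|M_a\|_2\le48\epsilon q^2$.

On the other hand, the cut with $T=\{a\}$ shows that $\sum_{b\neq a}x_{ab}\ge(1-\epsilon)(q-1)\ge q/4$. If $a$ has degree $\Delta_a$, then the Cauchy--Schwarz and triangle inequalities give $\|M_a\|_2\ge q/(4\sqrt{\Delta_a})-\sqrt q$. Summing over $a$ and using convexity,
\[
\frac1{4\sqrt\Delta}\le48\epsilon+\frac1{\sqrt q}.
\]
Hence $\Delta=\Omega(\min\{\epsilon^{-2},q\})$. \qed

\end{document}
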